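\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\up}{\uparrow}
\newcommand{\down}{\downarrow}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Exact topological index and weak-coupling N\'eel order in one-dimensional anisotropic Kondo lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a nonperturbative analysis of the half-filled one-dimensional Kondo lattice with anisotropic exchange, which Nakagawa and Kawakami proposed as a host of a symmetry-protected topological phase transition in ultracold atoms. We prove that reflection positivity fixes the topological index throughout the region $|J_z|\ge|J_\perp|$. For arbitrary hopping, Hubbard repulsion and antiferromagnetic exchange between the localized spins, a unique gapped ground state is topological if $J_z$ is ferromagnetic and trivial otherwise. Consequently, the laser-driven transition cannot be avoided at any coupling. On the ferromagnetic side, open chains of odd length have exactly degenerate ground states for every Hubbard repulsion. Using the recent proof of the Haldane gap, we show that the topological phase is indeed gapped at strong coupling. Furthermore, when the direct exchange between the localized spins is small, we prove that the weakly coupled chain has N\'eel long-range order with almost saturated moments for every easy-axis anisotropy, however slight.
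\end{abstract}

\maketitle

\section{Introduction}

Symmetry-protected topological (SPT) phases show that gapped ground states with identical symmetries can still be separated by quantum phase transitions \cite{GuWen,Pollmann}. Their prototype, the Haldane phase of the spin-1 chain \cite{Haldane}, has recently been placed on a rigorous footing. The twist operator provides a quantized index \cite{NakamuraTodo,Tasaki2018}, and Tasaki showed that this index is nontrivial for the Heisenberg chain provided that open chains with boundary fields are gapped \cite{Tasaki2025}. The gaps of these chains and of periodic chains have now been proved with computer assistance \cite{OpenAI,OpenAI2}; see also Refs.~\cite{TasakiEq,TasakiUnique,Grover}.

Less is known when the spins are carried by mobile fermions. Charge fluctuations destroy the protection by spin rotations and time reversal \cite{AnfusoRosch,Moudgalya}, and the Marshall sign rule used for spin chains is lost. The half-filled Kondo lattice is a basic example. Its isotropic phases were identified in Ref.~\cite{Tsunetsugu92}, and the anisotropic model was studied by strong-coupling expansion and exact diagonalization \cite{Shibata} and by a Coulomb-gas method \cite{Novais}. Nakagawa and Kawakami \cite{NK} proposed a realization with alkaline-earth-like atoms in which a laser tunes the anisotropy. By bosonization and a perturbative renormalization group, they obtained a topological phase, ordinary and laser-induced Kondo insulators, and two N\'eel phases. They also predicted a laser-driven SPT transition. The rigorous results that we know for this model concern the uniqueness, total spin and sign of correlations of finite-volume ground states \cite{Yanagisawa,Shen,Tsunetsugu97}, and N\'eel order in the Ising limit, where the localized spins are static \cite{KennedyLieb}.

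In this paper, we prove the existence of these phases and of the SPT transition in the lattice model itself. The central result is the inequality \eqref{index}, which determines the index for $|J_z|\ge|J_\perp|$ at all coupling strengths. It extends the result of Ref.~\cite{Tasaki2025} to interacting fermions, and it involves only the gap of the periodic chain. It forces a gap closing between the topological phase and the laser-induced Kondo insulator. The same positivity shows that the degeneracy of open chains does not require the threshold Hubbard repulsion suggested in Ref.~\cite{NK}.

Our second main result concerns weak coupling. It was argued in Ref.~\cite{NK} that N\'eel order survives up to some value of $|J_\perp|$ not exceeding $|J_z|$. We prove that this upper limit is reached asymptotically when the direct exchange between the localized spins is small, as it is for a deep optical lattice. To our knowledge, this is the first proof of long-range order in the half-filled Kondo chain with spin-flip exchange at weak coupling.

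The paper is arranged as follows. Section~\ref{model} defines the model and the index. In Sec.~\ref{rp} we derive a positivity property, and in Sec.~\ref{twist} we use it to determine the index. The individual phases are treated in Sec.~\ref{phase}, and the transition and the edge states in Sec.~\ref{protection}. Section~\ref{conclusion} summarizes what is proved and what remains open. Three appendices complete the proofs.

\section{Model\label{model}}

We consider itinerant fermions $c_{j\sigma}$ and localized spins $\bm S_{fj}$ of magnitude $1/2$, with the Hamiltonian of Ref.~\cite{NK},
\begin{subequations}\label{H}
\begin{gather}
H=H_0+H_U+H_H+H_K,\qquad
H_0=-t\sum_{j,\sigma}(c^\dag_{j\sigma}c_{j+1,\sigma}+\mathrm{h.c.}),\\
H_U=U\sum_j\nu_{j\up}\nu_{j\down},\qquad
H_H=J_H\sum_j\bm S_{fj}\cdot\bm S_{f,j+1},\qquad
H_K=-\sum_j\sum_{\mu=x,y,z}J_\mu S^\mu_{cj}S^\mu_{fj}.
\end{gather}
\end{subequations}
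Here $\nu_{j\sigma}=c^\dag_{j\sigma}c_{j\sigma}-\frac12$, $\bm S_{cj}=\frac12c_j^\dag\bm\sigma c_j$, and $J_x=J_y=J_\perp$. We assume $t>0$, $U\ge0$ and $J_H\ge0$. In the cold-atom setup, the collisional exchange $V_{\rm ex}$ and the laser-induced coupling $J_{\rm las}\ge0$ give
\begin{equation}
J_\perp=V_{\rm ex}+J_{\rm las}/4,\qquad J_z=V_{\rm ex}-J_{\rm las}/4.
\label{laser}
\end{equation}

Unless stated otherwise, the chain is a ring of even length $L\ge4$ with the closed-shell boundary condition $c_{j+L}=-(-1)^{L/2}c_j$. We work in the whole Fock space. The lowest energy is $E_0$, and $\Delta_L$ is the difference between the two lowest energies counted with multiplicity. If $\Delta_L>0$, the ground state is denoted by $\psi$.

The model conserves $Q=\sum_jQ_j$, where
\begin{equation}
Q_j=\nu_{j\up}+S^z_{fj}\in\{0,\pm1\}.
\end{equation}
It is invariant under the site inversion $I$, which sends $j$ to $-j$. It is also invariant under the particle-hole transformation $C$, which combines $c_{j\sigma}\to(-1)^jc^\dag_{j\sigma}$ with a $\pi$ rotation of the localized spins about the $y$ axis. The latter sends $Q_j$ to $-Q_j$ and ensures that $\psi$ is half filled.

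Following Refs.~\cite{NakamuraTodo,Tasaki2018,Tasaki2023}, we characterize the ground state by
\begin{equation}
z_L=\langle\psi|\mathcal U|\psi\rangle,\qquad
\mathcal U=\exp\Bigl(\frac{2\pi i}{L}\sum_{j=0}^{L-1}jQ_j\Bigr).
\end{equation}
Each of $I$ and $C$ maps $\mathcal U$ to $\mathcal U^\dag$, so $z_L$ is real.

To see that $z_L$ is quantized, write $H=H'+\sum_j(B_j+B_j^\dag)$, where $B_j=-tc^\dag_{j+1,\up}c_{j\up}+\frac{J_H}{2}S^+_{f,j+1}S^-_{fj}$. The remainder $H'$ commutes with every $Q_j$. Inserting a flux $\varphi$ gives
\begin{equation}
H(\varphi)=H'+\sum_j\bigl(e^{i\varphi/L}B_j+\mathrm{h.c.}\bigr),\qquad
\mathcal UH(\varphi)\mathcal U^\dag=H(\varphi+2\pi),\qquad
IH(\varphi)I^\dag=H(-\varphi).
\end{equation}
Each bond term has norm at most $t+J_H/2$. Therefore, for any $\varphi_0$,
\begin{equation}
\Bigl\|H(\varphi_0)-\frac{H(\varphi_0+\varphi)+H(\varphi_0-\varphi)}{2}\Bigr\|\le\frac{\varphi^2}{8\pi^2}\Gamma_L,\qquad
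\Gamma_L\equiv\frac{2\pi^2(2t+J_H)}{L}.
\label{mid}
\end{equation}
Taking $\varphi_0=0$ and $\varphi=2\pi$, we see that the mean energy of $\mathcal U\psi$ and $\mathcal U^\dag\psi$ is at most $E_0+\Gamma_L/2$ \cite{LSM}. Hence
\begin{equation}
z_L^2\ge1-\frac{\Gamma_L}{2\Delta_L}.
\label{lsm}
\end{equation}
In a gapped phase $|z_L|\to1$, and its sign is the index. A product of on-site Kondo singlets has $z_L=1$. We call a gapped state with $z_L\to-1$ topological.

\section{Reflection positivity of the anisotropic Kondo lattice\label{rp}}

We first recall the algebra behind reflection positivity for fermions \cite{Lieb89,Jaffe,Wei}. Let $\mathcal A_+$ and $\mathcal A_-$ be the operator algebras of two disjoint sets of degrees of freedom. Let $\theta$ be an antilinear multiplicative map from $\mathcal A_+$ onto $\mathcal A_-$ that preserves adjoints and fermion parity. For $A\in\mathcal A_+$, define $\Lambda(A)=A\theta(A)$ if $A$ is even and $\Lambda(A)=iA\theta(A)$ if $A$ is odd. Then
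\begin{equation}
\Lambda(A)\Lambda(B)=\Lambda(AB),\qquad\Tr\Lambda(A)\ge0,
\label{cone}
\end{equation}
since the normalized trace of $\Lambda(A)$ is the squared modulus of that of $A$.

Nonnegative combinations of the $\Lambda(A)$, together with their limits, thus form a cone $\mathcal C$. It is closed under multiplication, and its elements have nonnegative trace. For even $D$ we have $e^{D+\theta D}=\Lambda(e^D)$. By the Trotter formula, $e^{-\beta H}\in\mathcal C$ whenever $-H=D+\theta D+X$ with $X\in\mathcal C$.

We introduce Majorana operators by $c_{j\sigma}=i^j(a_{j\sigma}+ib_{j\sigma})/2$. They are antiperiodic for every even $L$, and
\begin{subequations}\label{maj}
\begin{gather}
-H_0=\frac{it}{2}\sum_{j,\sigma}(a_{j\sigma}a_{j+1,\sigma}+b_{j\sigma}b_{j+1,\sigma}),\qquad
\nu_{j\sigma}=\frac i2a_{j\sigma}b_{j\sigma},\\
S^x_{cj}=\frac i4(a_{j\up}b_{j\down}+a_{j\down}b_{j\up}),\qquad
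S^y_{cj}=-\frac i4(a_{j\up}a_{j\down}+b_{j\up}b_{j\down}).
\end{gather}
\end{subequations}
Let $\mathcal A_+$ be generated by the $a$'s, and set $\theta a_{j\up}=(-1)^jb_{j\up}$ and $\theta a_{j\down}=-(-1)^jb_{j\down}$. Every hopping term and every $S^y_{cj}$ then has the form $D+\theta D$. Moreover,
\begin{equation}
-\nu_{j\up}\nu_{j\down}=\tfrac14\Lambda(a_{j\up})\Lambda(a_{j\down}),\qquad
T^\pm_{cj}\equiv(-1)^j(S^z_{cj}\pm iS^x_{cj})=\tfrac14\Lambda(a_{j\up}\pm ia_{j\down}).
\end{equation}

For the localized spins we use the basis in which $S^y_{fj}$ is diagonal. Let $s=\sgn J_z$, with either sign allowed if $J_z=0$. We choose the phases of the basis so that the ladder operators $T^\pm_{fj}=s(-1)^j(S^z_{fj}\pm iS^x_{fj})$ have entries $0$ and $1$. Let $\mathcal C_f$ consist of the operators whose matrix elements in this basis all belong to $\mathcal C$. This cone is again closed under multiplication, with nonnegative traces. We claim that it contains the following four kinds of operators when $|J_z|\ge|J_x|$, whatever the value of $J_y$.

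(i) \emph{The Boltzmann operator.} The exchange terms are
\begin{subequations}
\begin{align}
-H_K&=\sum_j\Bigl[\frac{|J_z|-sJ_x}{4}(T^+_{cj}T^+_{fj}+T^-_{cj}T^-_{fj})+\frac{|J_z|+sJ_x}{4}(T^+_{cj}T^-_{fj}+T^-_{cj}T^+_{fj})+J_yS^y_{cj}S^y_{fj}\Bigr],\\
-H_H&=J_H\sum_j\Bigl[\tfrac12(T^+_{fj}T^-_{f,j+1}+T^-_{fj}T^+_{f,j+1})-S^y_{fj}S^y_{f,j+1}\Bigr].
\end{align}
\end{subequations}
The terms containing $T^\pm$ lie in $\mathcal C_f$, as does $-H_U$. All other terms of $-H$ are diagonal in the spin basis, with entries of the form $D+\theta D$. Hence $e^{-\beta H}\in\mathcal C_f$.

The same holds for the Hamiltonian $\tilde H$ obtained by reversing the sign of $B_{L-1}$. On that bond, the reversal changes the sign of the up-spin hopping, exchanges $T^+_f$ and $T^-_f$ at one end, and reverses $S^y_f$ at that end. None of these changes affects the argument.

(ii) \emph{The inversion.} It acts as $a_{j\sigma}\to(-1)^ja_{-j,\sigma}$, and likewise on the $b$'s. The same orthogonal matrix acts on both spin species, so the transformation of the $a$'s has determinant $+1$. It is therefore implemented by an even unitary $u\in\mathcal A_+$, and $\theta(u)$ implements the transformation of the $b$'s. We fix the phase of $I$ by defining it as $\Lambda(u)$ times the permutation of the localized spins. This permutation preserves the sublattices and has nonnegative entries, so $I\in\mathcal C_f$.

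(iii) \emph{The local charge parity, with a definite sign.} Since $e^{i\pi Q_j}=-4\nu_{j\up}S^z_{fj}$,
\begin{equation}
-s\,e^{i\pi Q_j}=\Lambda(a_{j\up})(T^+_{fj}+T^-_{fj})\in\mathcal C_f.
\label{sign}
\end{equation}

(iv) \emph{The projectors} onto configurations of the $S^y_{fj}$.

Statements (i) and (iii) also hold for open chains of any length. The couplings may then depend on the site, provided that the inequalities on them hold everywhere with a common $s$.

\section{Topological index at arbitrary coupling\label{twist}}

We now prove the main inequality. \emph{Let $|J_z|\ge|J_\perp|$ and $J_z\ne0$. For all $t>0$, $U\ge0$, $J_H\ge0$ and every even $L\ge4$ with $\Delta_L>0$,}
\begin{equation}
-\sgn(J_z)\,z_L\ge1-\frac{2\pi^2(2t+J_H)}{L\Delta_L}.
\label{index}
\end{equation}
The idea is to compare inversion eigenvalues with and without a $\pi$ flux, as is done numerically in level spectroscopy \cite{Kitazawa}. Here both eigenvalues can be found exactly. We may assume $\Delta_L>\Gamma_L/2$, since otherwise the right-hand side is at most $-1$.

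First, (i) and (ii) give $\Tr(Ie^{-\beta H})\ge0$. Letting $\beta\to\infty$, we obtain $I\psi=\psi$.

Next we show that a $\pi$ flux hardly changes the ground state. Equation~\eqref{mid} with $\varphi_0=\varphi=\pi$, together with $H(2\pi)\ge E_0$, gives
\begin{equation}
H(\pi)\ge E_0+\frac{\Delta_L}{2}\bigl(1-|\psi\rangle\langle\psi|\bigr)-\frac{\Gamma_L}{8}.
\end{equation}
By inversion symmetry, $H(\pi)$ and $H(-\pi)$ have the same expectation value in $\psi$. Equation~\eqref{mid} with $\varphi_0=0$ bounds this value by $E_0+\Gamma_L/8$. Thus every normalized ground state $\phi$ of $H(\pi)$ satisfies
\begin{equation}
1-|\langle\psi|\phi\rangle|^2\le\frac{\Gamma_L}{2\Delta_L}<1.
\label{overlap}
\end{equation}
In particular, $\phi$ is unique, because a degenerate ground space would contain a vector orthogonal to $\psi$.

The unitary $G=\mathcal UI$ commutes with $H(\pi)$. To find its eigenvalue on $\phi$, we move the flux to one bond with $\mathcal V=\exp(\frac{i\pi}{L}\sum_{j=0}^{L-1}jQ_j)$:
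\begin{equation}
\mathcal V^\dag H(\pi)\mathcal V=\tilde H,\qquad
\mathcal V^\dag G\mathcal V=\mathcal V(I\mathcal VI^\dag)I=\Bigl(\prod_{j=1}^{L-1}e^{i\pi Q_j}\Bigr)I.
\end{equation}
The product has an odd number of factors. By Eq.~\eqref{sign}, $-s\mathcal V^\dag G\mathcal V$ therefore lies in $\mathcal C_f$. It follows that $-s\Tr(Ge^{-\beta H(\pi)})\ge0$ for all $\beta$, and hence $G\phi=-s\phi$.

Finally, $z_L=\langle\psi|G|\psi\rangle$ because $I\psi=\psi$. Splitting $\psi$ into its components along and orthogonal to $\phi$ gives $-sz_L\ge2|\langle\psi|\phi\rangle|^2-1$. With Eq.~\eqref{overlap}, this proves Eq.~\eqref{index}.

Thus the wedge $J_z\ge|J_\perp|$ contains no trivial gapped phase, and the wedge $J_z\le-|J_\perp|$ contains no topological one. Both statements hold however strong the charge fluctuations are.

\section{Phase diagram\label{phase}}

We now establish the phases listed below, with the labels of Ref.~\cite{NK}.
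\begin{center}
\begin{tabular}{lll}
(Top), (Top$'$) & \quad$J_z=|J_\perp|$ large & \quad unique, gapped, $z_L\to-1$\\
(K), (K$'$) & \quad$-J_z=|J_\perp|$ large & \quad unique, gapped, $z_L\to+1$\\
(N1), (N2) & \quad$|J_\perp|/|J_z|<1$ fixed, weak coupling & \quad N\'eel order
\end{tabular}
\end{center}
A $\pi$ rotation of the localized spins about the $z$ axis reverses $J_\perp$ and leaves $\mathcal U$ unchanged. It exchanges the primed and unprimed phases, so one member of each pair suffices.

\subsection{Topological phase}

We use the purity criterion of Ref.~\cite{OpenAI}, in the form given in Sec.~II of Ref.~\cite{Grover}. Suppose that $Z(L,\beta)=\Tr e^{-\beta H}$ equals $\Tr X_\beta^L$ for all even $L\ge4$, with a Hermitian operator $X_\beta$ independent of $L$. If
\begin{equation}
\frac{Z(2L_0,\beta_0)}{Z(L_0,\beta_0)^2}>0.99,\qquad
\frac{Z(2L_0,2\beta_0)}{Z(2L_0,\beta_0)^2}>0.99
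\label{purity}
\end{equation}
for some $\beta_0$ and some even $L_0\ge4$, then $\Delta_L>\ln20/\beta_0$ for all even $L\ge L_0$.

The computer-assisted proof in Ref.~\cite{OpenAI} shows that, for the spin-1 Heisenberg chain with unit exchange, both ratios tend to one along a sequence of doubled lengths and inverse temperatures. In particular, Eq.~\eqref{purity} holds for that chain at some pair $(L_*,\beta_*)$. We take this fact as an input. Extensions of the criterion to fermions are discussed in Ref.~\cite{Grover}, and we construct $X_\beta$ for our model in Appendix~\ref{transfer}.

Fix $t$, $U$ and $J_H$, and let $J_\perp=J_z=J_K\to\infty$. At each site the lowest level is a triplet, whose spin we call $\bm S_j$. Within the triplets, $\bm S_{cj}$ and $\bm S_{fj}$ both project to $\bm S_j/2$. A hop creates an empty and a doubly occupied site at an energy cost $U+J_K/2$. Degenerate perturbation theory at fixed $L$ therefore gives the known effective Hamiltonian \cite{Tsunetsugu92}
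\begin{equation}
L\epsilon_0+J_{\rm eff}\sum_j\bm S_j\cdot\bm S_{j+1}+o(J_{\rm eff}),\qquad
J_{\rm eff}=\frac{J_H}{4}+\frac{t^2}{U+J_K/2},
\end{equation}
where $\epsilon_0$ is independent of $L$. All other levels lie higher by an amount of order $J_K$.

The ratios in Eq.~\eqref{purity} involve only two finite lengths, and $\epsilon_0$ cancels in them. At $L_0=L_*$ and $\beta_0=\beta_*/J_{\rm eff}$, they converge to those of the spin-1 chain. For every sufficiently large $J_K$ we conclude that
\begin{equation}
\Delta_L>\frac{\ln20}{\beta_*}J_{\rm eff}\qquad\text{for all even }L\ge L_*.
\end{equation}
Equation~\eqref{index} then gives $z_L\to-1$. Since Eq.~\eqref{purity} is an open condition, the gap persists in a neighborhood of each such point in parameter space. The index persists there too, by continuity and Eq.~\eqref{lsm}.

\subsection{Kondo insulator and laser-induced Kondo insulator}

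For $J_\perp=-J_z=J_K>0$ and $t=U=J_H=0$, the sites decouple. Each has the nondegenerate ground state $|{\down}\rangle_c|{\up}\rangle_f+|{\up}\rangle_c|{\down}\rangle_f$. The first ratio in Eq.~\eqref{purity} equals one, and the second tends to one as $\beta_0J_K\to\infty$.

By continuity, the chain has a gap of order $J_K$ whenever $t$, $U$, $J_H$ and $|J_\perp+J_z|$ are below a small constant times $J_K$. Equation~\eqref{index} gives $z_L\to+1$ on the line $J_z=-J_\perp$, and Eq.~\eqref{lsm} extends this to the whole region. For every $V_{\rm ex}$, this region contains the line \eqref{laser} at sufficiently large $J_{\rm las}$.

\subsection{N\'eel order}

Our weak-coupling result is the following. \emph{Let $0\le r<1$, $K>0$ and $0<\epsilon\le1/2$. There are a number $J_0>0$ and an even integer $n$ such that, whenever}
\begin{equation}
0<|J_z|\le J_0t,\qquad|J_\perp|\le r|J_z|,\qquad U\le K|J_z|,\qquad J_H\le KJ_z^2/t,
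\label{regime}
\end{equation}
\emph{we have}
\begin{equation}
(-1)^{j-j'}\langle S^z_{fj}S^z_{fj'}\rangle\ge\tfrac14-2\epsilon
\label{neel}
\end{equation}
\emph{for all $j,j'$ on every ring whose length $L\ge t/|J_z|$ is a multiple of $2n$.} Here $\langle\cdot\rangle$ is the zero-temperature limit of the Gibbs state.

The physical reason is that the staggered susceptibility of the fermions diverges logarithmically. A long block of localized spins therefore acts as one classical vector, which selects the axis of strongest coupling. The proof has three steps: an energy inequality, an exponential bound on unfavorable configurations, and a Peierls argument in space and imaginary time.

We set $t=1$ and $J=|J_z|$. Divide the ring into windows $W$ of $n$ consecutive sites, and define
\begin{equation}
m_j=2(-1)^jS^z_{fj},\qquad M_W=\sum_{j\in W}m_j,\qquad M=\sum_jm_j,\qquad F=\sum_W(n-|M_W|).
\end{equation}
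The operator $F\ge0$ measures the deviation from N\'eel order inside the windows. Let $E_F$ be the lowest eigenvalue of $H_0$.

Appendix~\ref{energy} defines an energy scale $e_J=\frac{J^2}{32\pi}[\ln(1/J)+O(1)]$ and proves the following. Given $\rho<1$, $\delta>0$ and $K$, take $n$ sufficiently large and then $J$ sufficiently small. For $|J_\perp|\le\rho J$ and $U\le KJ$,
\begin{equation}
E_0\le E_F-e_JL,\qquad
H_0+H_U+H_K\ge E_F+e_J\bigl[(1-\rho^2)F-(1+\delta)L\bigr].
\label{bounds}
\end{equation}
The leading coefficients of the two bounds agree, which is what allows $r$ to be arbitrarily close to one.

For the second step we use exponential weights, in the spirit of the exponential localization of Ref.~\cite{FrohlichLieb}. Choose $\rho=(1+r)/2$ and $0<\kappa_0\le1$ with $r\cosh2\kappa_0\le\rho$. Put
\begin{equation}
g=1-\rho^2,\qquad\delta=\frac{g\epsilon}{4},\qquad\tau_0=\frac{\kappa_0}{ge_J},\qquad R=e^{-\tau_0(H-E_0)}.
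\end{equation}

Let $Y$ be either $F$ or $M$. Since $n$ is even, flipping one localized spin changes $Y$ by exactly $\pm2$. The Hermitian part of $e^{\kappa Y}H_Ke^{-\kappa Y}$ is therefore $H_K$ with $J_\perp$ replaced by $J_\perp\cosh2\kappa$. For $\kappa\le\kappa_0$, this coupling still has easy-axis anisotropy. The norm of $e^{\kappa Y}H_He^{-\kappa Y}$ is $O(J_HL)$, which is below $\delta e_JL$ for small $J$. Denoting the Hermitian part by Re, we obtain from Eq.~\eqref{bounds}
\begin{equation}
\operatorname{Re}\bigl[e^{\kappa Y}(H-E_0)e^{-\kappa Y}\bigr]\ge e_J(gF-2\delta L),\qquad0\le\kappa\le\kappa_0.
\label{weighted}
\end{equation}

For $\Phi(\tau)=e^{ge_J\tau F}e^{-\tau(H-E_0)}\Phi(0)$, Eq.~\eqref{weighted} implies $\frac{d}{d\tau}\|\Phi\|^2\le4\delta e_JL\|\Phi\|^2$ up to $\tau=\tau_0$. The same argument applies to the constant weight $e^{\kappa_0M}$, using $F\ge0$. Hence both $\|e^{\kappa_0F}R\|$ and $\|e^{\kappa_0M}Re^{-\kappa_0M}\|$ are at most $e^{\kappa_0\epsilon L/2}$. If $P_0$ projects onto $F\ge\epsilon L$ and $P_\pm$ onto $\pm M\ge L/2$, it follows that
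\begin{equation}
\|P_0R\|\le e^{-\kappa_0\epsilon L/2},\qquad\|P_+RP_-\|\le e^{-\kappa_0\epsilon L/2}.
\label{exp}
\end{equation}

Thus, over the time $\tau_0$, both a loss of order within the windows and a reversal of the order are exponentially suppressed. Appendix~\ref{peierls} converts Eq.~\eqref{exp} into local probability bounds and completes the proof of Eq.~\eqref{neel}.

\section{Symmetry protection\label{protection}}

\subsection{Protection of the phase transition}

Consider a continuous path of Hamiltonians from a point with $J_z\ge|J_\perp|$, $J_z>0$ to a point with $J_z\le-|J_\perp|$, $J_z<0$. Between the endpoints we allow arbitrary real site-dependent couplings in Eq.~\eqref{H}, and additional on-site terms commuting with $Q_j$. We require that either $I$ or $C$ remain a symmetry. Let $\Gamma_L$ be evaluated with the largest $|t|$ and $|J_H|$ on the path. \emph{Then, for every even $L$, some point of the path has $\Delta_L\le\Gamma_L$.}

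Indeed, suppose that $\Delta_L>\Gamma_L$ everywhere. Then $z_L$ is real and continuous along the path, and Eq.~\eqref{lsm} prevents it from vanishing. But Eq.~\eqref{index} gives it opposite signs at the two ends, which is a contradiction.

This argument applies to the protocol of Ref.~\cite{NK}. For any $V_{\rm ex}>0$, the line \eqref{laser} starts in the ferromagnetic wedge. At a large value of $J_{\rm las}$, independent of $L$, it reaches the gapped region with $z_L\to+1$. On every sufficiently long ring, the gap must therefore fall to $\Gamma_L=O(1/L)$ somewhere in between, for all $t$, $U$ and $J_H$. For large $V_{\rm ex}$ the starting point is also gapped, so the laser connects two gapped phases with different indices.

For $V_{\rm ex}<0$, the whole line \eqref{laser} lies in the antiferromagnetic wedge, and every gapped point on it is trivial. Moreover, $|J_\perp|<|J_z|$ as soon as $J_{\rm las}>0$. Any fixed positive ratio $J_{\rm las}/|V_{\rm ex}|$ thus produces N\'eel order in the weak-coupling regime \eqref{regime}.

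\subsection{Edge states}

An edge breaks inversion symmetry. For this reason, Ref.~\cite{NK} suggested that zero-energy edge states appear only above a threshold value of $U$. The model \eqref{H}, however, also has the on-site symmetry $C$. Particle-hole symmetries of this kind are known to protect the Haldane phase in Hubbard chains \cite{Verresen17,Verresen21}.

In the present model there is an exact statement. \emph{For $J_z\ge|J_\perp|$ and $J_z>0$, every open chain of odd length has degenerate ground states, for every $U\ge0$.} This remains true with site-dependent couplings satisfying the same inequalities.

To prove it, multiply Eq.~\eqref{sign} over the odd number of sites. With (i), this gives
\begin{equation}
\Tr\bigl(e^{i\pi Q}e^{-\beta H}\bigr)\le0\qquad\text{for all }\beta.
\end{equation}
Some ground state therefore has odd $Q$, and $C$ maps it to an orthogonal ground state with charge $-Q$. At the isotropic point, the degeneracy also follows from the total-spin theorem of Ref.~\cite{Shen}.

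When the ring is gapped, this is the degeneracy expected from two edge spins. Under the stated inequalities, a threshold in $U$ can occur only if $C$ is broken, for example by a boundary potential. Such boundary transitions were analyzed in Ref.~\cite{Verresen21}.

\section{Discussions and Conclusion\label{conclusion}}

We have determined the index of the anisotropic Kondo lattice throughout $|J_z|\ge|J_\perp|$, and proved that the laser-driven SPT transition occurs at every coupling. We have also established the gapped phases at strong coupling and the N\'eel phases at weak coupling. Only the gap of the topological phase relies on the computer-assisted input of Ref.~\cite{OpenAI}. Since $\mathcal U$ is diagonal in the spin-resolved occupation numbers, the index can in principle be measured with a quantum gas microscope. Equation~\eqref{neel} shows that, in a deep lattice at weak coupling, the symmetric gapped phases extend only by a vanishing angle into the easy-axis side of the isotropic lines.

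Several questions remain open. We have not proved a gap on the isotropic lines at weak or intermediate coupling, where Eq.~\eqref{index} states only that a gapped state must have the given index. We have not determined the easy-plane region at weak coupling, or whether the laser-driven gap closing occurs at a point or on an interval. Our index requires the conservation of $Q$, and it does not distinguish the primed from the unprimed phases. Finally, $J_0$ in Eq.~\eqref{regime} is far from optimal. That regime excludes $J_H$ of order $t$, for which the renormalization-group phase diagram of Ref.~\cite{NK} was computed.

\appendix

\section{Spatial transfer operator\label{transfer}}

We adapt the bond-history expansion of Refs.~\cite{OpenAI,TasakiUnique} to our fermions. Expand $e^{-\beta H}$ in a Dyson series in the bond terms, keeping the on-site part $H_U+H_K$ exact. By Eq.~\eqref{maj}, each bond event has one of two forms. It is either $iO_jO_{j+1}$ with weight $t/2$, where $O$ is one of the four Majorana operators, or $O_jO_{j+1}$ with weight $J_H$, where $O=iS^\mu_f$.

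A history $\omega$ is the time-ordered list of events on one bond. The weights and time integrals define a finite positive measure on histories. Let $p(\omega)$ be the number of Majorana events in $\omega$.

For a site with left and right histories $\omega$ and $\omega'$, let $w(\omega,\omega')$ be the single-site trace of the time-ordered product of the $O$'s and the on-site evolution. It is bounded and symmetric, and it vanishes unless $p+p'$ is even. It is also real. Indeed, the antilinear automorphism that fixes $a$ and $b$ and reverses $\bm S_f$ also reverses $\bm S_c$, so it fixes every factor of the product.

Let $\eta(\omega,\omega')$ be the sign of the permutation that sorts the Majorana events of $\omega$, followed by those of $\omega'$, into time order. Then $\eta(\omega',\omega)=(-1)^{pp'}\eta(\omega,\omega')$.

We now collect the operators site by site, tracking the sign of the permutation of the Majorana factors. Grouping the events by bonds gives no sign. Separating the left and right ends of a bond gives $(-1)^{p(p-1)/2}$, which combines with $i^p$ to give $i^{p^2}$. Moving the last group of factors around the ring gives $(-1)^p$, which cancels the antiperiodic boundary sign. Restoring time order at each site gives $\eta$. Consequently,
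\begin{equation}
Z(L,\beta)=\Tr X_\beta^L,\qquad X_\beta(\omega,\omega')=i^{p(\omega)^2}\eta(\omega,\omega')\,w(\omega,\omega').
\end{equation}
The kernel is real symmetric for even $p$ and imaginary antisymmetric for odd $p$. Hence $X_\beta$ is a Hermitian Hilbert--Schmidt operator, as required.

\section{Energy inequality at weak coupling\label{energy}}

In this Appendix we prove Eq.~\eqref{bounds}. The symbol $c$ denotes positive constants that are independent of $J$ and $L$, with any other dependence shown by subscripts.

\subsection{Response to a classical field}

Let $\varepsilon_k=-2\cos k$, and let $P$ be the one-body projector onto the Fermi sea. Put $\mathcal E=H_0-E_F$, and let $\mathcal N$ count the particles and holes. Separating the modes with $|\varepsilon_k|<w$ and using $L\ge1/J$, we have
\begin{equation}
\mathcal N\le cwL+\mathcal E/w\qquad(w\ge J).
\label{number}
\end{equation}

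Let $V$ be a Hermitian one-body operator with second quantization $\hat V$. For $0<\alpha\le1$,
\begin{equation}
\alpha\mathcal E+\hat V\ge\Tr(VP)-(\|V\|+J)\mathcal N-\frac1\alpha\sum_{p,h}\frac{|V_{ph}|^2}{\varepsilon_p-\varepsilon_h+2J},
\label{onebody}
\end{equation}
where $p$ and $h$ run over the empty and occupied modes of the Fermi sea.

The proof follows the method of Refs.~\cite{Bach,Frank}. The one-body density matrix $\gamma$ of any state satisfies $0\le\gamma\le1$. This implies $\gamma_{pp}\ge\sum_h|\gamma_{ph}|^2$ and $1-\gamma_{hh}\ge\sum_p|\gamma_{ph}|^2$, and therefore
\begin{equation}
\langle\mathcal E+J\mathcal N\rangle\ge\sum_{p,h}(\varepsilon_p-\varepsilon_h+2J)|\gamma_{ph}|^2.
\end{equation}
The two diagonal blocks of $\gamma-P$ have definite signs, so they contribute at least $-\|V\|\langle\mathcal N\rangle$ to $\langle\hat V\rangle-\Tr(VP)$. The off-diagonal blocks contribute at least $-2\sum|V_{ph}||\gamma_{ph}|$. Completing the square in $|\gamma_{ph}|$ gives Eq.~\eqref{onebody}.

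For a real potential $v_j$ acting on one spin species, the sum in Eq.~\eqref{onebody} is a quadratic form $(v,\chi v)$. For $V=\bm v_j\cdot\bm\sigma$ it is $2\sum_\mu(v^\mu,\chi v^\mu)$. The Fourier multiplier of $\chi$ is the regularized Lindhard function
\begin{equation}
\chi(q)=\frac1L\sum_{k:\,\varepsilon_k>0>\varepsilon_{k-q}}\frac{1}{\varepsilon_k-\varepsilon_{k-q}+2J}.
\end{equation}
Using $1/(x+y)\le(1/x+1/y)/4$, we find
\begin{equation}
0\le\chi(q)\le\chi_*\equiv\frac1L\sum_{\varepsilon_k>0}\frac{1}{2(\varepsilon_k+J)}=\frac{\ln(1/J)}{4\pi}+O(1).
\end{equation}
We define $e_J=J^2\chi_*/8$.

For $0<q<\pi$, the sum defining $\chi(q)$ has $qL/2\pi$ terms, and each denominator is at least $4\sin(q/2)\cos(q/2)$. Since $\sin(q/2)\ge q/\pi$, it follows that $4\cos^2(q/2)\chi(q)\le1$ for all $q$.

Let $\Pi$ project onto the vectors that equal $(-1)^j$ times a constant in each window. If $\Pi v=0$, then $v_j=y_j+y_{j-1}$. Here $y_j=(-1)^j\sum_{i\in W,\,i\le j}(-1)^iv_i$ for $j\in W$, which vanishes at the end of each window. Hence $(v,\chi v)\le\|y\|^2\le n^2\|v\|^2$. Decomposing a general $v$, we obtain for every $\lambda>0$
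\begin{equation}
(v,\chi v)\le(1+\lambda)\chi_*\|\Pi v\|^2+(1+\lambda^{-1})n^2\|v\|^2.
\label{block}
\end{equation}

\subsection{Kondo coupling}

The components of a localized spin do not commute, so Eq.~\eqref{onebody} cannot be applied directly. We use random measurement axes, a device familiar from product-state approximations \cite{Bravyi}. Choose $\mu_j\in\{x,y,z\}$ independently and uniformly at each site. With $\mathbb E$ denoting the average over these choices,
\begin{equation}
H_K=\mathbb E\sum_jc^\dag_j(\bm v_j\cdot\bm\sigma)c_j,\qquad
v^\mu_j=-\tfrac32J_\mu\,\delta_{\mu\mu_j}S^\mu_{fj}.
\end{equation}
For each choice, all the $v_j^\mu$ commute and can be treated as classical fields. They satisfy $\|V\|\le J$, $\sum_\mu\|v^\mu\|^2\le J^2L$ and $\Tr(VP)=0$.

Define $\bm M_W=2\sum_{j\in W}(-1)^j\bm S_{fj}$, whose $z$ component is $M_W$. Averaging over the axes changes only the on-site terms of the square, so that
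\begin{equation}
\mathbb E\,\|\Pi v^\mu\|^2=\frac{J_\mu^2}{16n}\sum_W\bigl[(M^\mu_W)^2+2n\bigr].
\end{equation}
Let $\bm S_A$ and $\bm S_B$ be the two sublattice spins of a window. Then
\begin{equation}
\bm M_W^2=4\bigl[2\bm S_A^2+2\bm S_B^2-(\bm S_A+\bm S_B)^2\bigr]\le n^2+4n.
\end{equation}
We also have $M_W^2\le n|M_W|$. For $|J_\perp|\le\rho J$, these bounds give
\begin{equation}
\mathbb E\sum_\mu\|\Pi v^\mu\|^2\le\frac{J^2}{16}\Bigl[L-(1-\rho^2)F+\frac{10L}{n}\Bigr].
\end{equation}

Take $0<\lambda<1/4$ and $\alpha=1-2\lambda$. Equations~\eqref{onebody} and \eqref{block} then yield
\begin{equation}
(1-2\lambda)\mathcal E+H_K\ge e_J(1-\rho^2)F-\frac{1+\lambda}{1-2\lambda}\Bigl(1+\frac{10}{n}\Bigr)e_JL-2J\mathcal N-c_{n,\lambda}J^2L.
\label{kondo}
\end{equation}

\subsection{Hubbard interaction}

We regard $U\nu_{j\down}$ as a classical potential for the up-spin fermions, so that $H_U=\hat V-\Tr(VP)$. Equations~\eqref{onebody} and \eqref{block} give
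\begin{equation}
\lambda\mathcal E+H_U\ge-(U+J)\mathcal N-\frac{U^2}{\lambda}\Bigl[2\chi_*\|\Pi\nu_\down\|^2+\frac{n^2L}{2}\Bigr].
\label{hubbard}
\end{equation}

To estimate $\|\Pi\nu_\down\|^2$, split $c_{j\down}=d_j+h_j^\dag$ into its particle and hole parts, and normal order $\nu_{j\down}\nu_{j'\down}$. Every nonconstant monomial ends with an annihilation operator or begins with a creation operator. In a normalized state $\Psi$, the expectation value therefore differs from its Fermi-sea value by at most $c(x_j+x_{j'})$, where $x_j=\|d_j\Psi\|+\|h_j\Psi\|$. By the Cauchy--Schwarz inequality, $\sum_jx_j\le c\sqrt{L\langle\mathcal N\rangle}$.

In the Fermi sea, $\sum_jf_j\nu_{j\down}$ has mean zero and variance $\Tr[fPf(1-P)]\le\frac12\sum_jf_j^2$. Each window thus contributes at most $1/2$ to $\langle\|\Pi\nu_\down\|^2\rangle$. Since $\sqrt{L\langle\mathcal N\rangle}\le L/n+n\langle\mathcal N\rangle$, we obtain the operator inequality
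\begin{equation}
\|\Pi\nu_\down\|^2\le c\,(L/n+n\mathcal N).
\end{equation}

We now use $U\le KJ$ and the fact that $J\chi_*\to0$. For $J$ small, depending on $n$, $\lambda$ and $K$, Eq.~\eqref{hubbard} becomes
\begin{equation}
\lambda\mathcal E+H_U\ge-(K+2)J\mathcal N-\frac{cK^2}{\lambda n}e_JL-c_{n,\lambda,K}J^2L.
\label{hubbard2}
\end{equation}

Add Eqs.~\eqref{kondo} and \eqref{hubbard2}. The unused kinetic energy $\lambda\mathcal E$ controls the terms in $\mathcal N$, because Eq.~\eqref{number} gives $(K+4)J\mathcal N\le\lambda\mathcal E+c_{\lambda,K}J^2L$. Choose first $\lambda$ small, then $n$ large, and finally $J$ small, recalling that $e_J/J^2\to\infty$. This proves the second inequality in Eq.~\eqref{bounds}.

\subsection{Variational bound}

Place the localized spins in a N\'eel state along $z$. Place the two fermion species in the ground states of the resulting staggered potentials $\pm(-1)^jJ/4$. The transverse Kondo term has zero expectation value, and those of $H_U$ and $H_H$ are nonpositive. Therefore
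\begin{equation}
E_F-E_0\ge\sum_k\Bigl(\sqrt{\varepsilon_k^2+J^2/16}-|\varepsilon_k|\Bigr)\ge\sum_k\frac{J^2/16}{2(|\varepsilon_k|+J)}=e_JL,
\end{equation}
which is the first inequality in Eq.~\eqref{bounds}.

\section{Peierls argument in space and imaginary time\label{peierls}}

\subsection{Positive measure and chessboard estimate}

Let $N\ge\max(6n,L)$ be a multiple of four. Let $P_m$ project onto a configuration $m=\{m_j\}$ of the localized spins. To a sequence $m(1),\dots,m(N)$ we assign the weight
\begin{equation}
\Tr\bigl[P_{m(1)}R\,P_{m(2)}R\cdots P_{m(N)}R\bigr]\big/\Tr R^N.
\label{measure}
\end{equation}
A global spin rotation takes the anisotropy axis to $y$, and the rotated couplings satisfy $|J_z|=|J_x|$. By (i) and (iv) of Sec.~\ref{rp}, the weights \eqref{measure} are nonnegative. They define a probability measure whose equal-time distribution is that of the Gibbs state at $\beta=N\tau_0$.

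This measure is reflection positive across every line between two time slices. Indeed, for a real function $A$ of one half, the expectation of $A$ times its mirror image has the form $\Tr(OO^\dag)/\Tr R^N$.

It is also reflection positive across every bond, as in the flux-phase problem \cite{Lieb94}. To see this, let $\mathcal A_+$ now consist of all operators on the sites $1-L/2,\dots,0$. Define the antilinear map
\begin{equation}
\theta a_{j\sigma}=a_{1-j,\sigma},\qquad\theta b_{j\sigma}=b_{1-j,\sigma},\qquad\theta\bm S_{fj}=-\bm S_{f,1-j}.
\end{equation}
It exchanges the Hamiltonians of the two halves and sends $m_j$ to $m_{1-j}$. The terms of $-H$ on the two cut bonds are positive multiples of $\Lambda(a_{j\sigma})$, $\Lambda(b_{j\sigma})$ and $\Lambda(S^\mu_{fj})$ with $j=0,\,1-L/2$. Antiperiodicity supplies the correct sign at the second bond.

Thus $R$ belongs to the corresponding cone. Insert its expansion in terms of $\Lambda$ into Eq.~\eqref{measure}. The expectation of $A$ times its mirror image then becomes a nonnegative combination of traces $\Tr\Lambda(O)$, which are nonnegative by Eq.~\eqref{cone}. Translation invariance covers the other bonds.

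We can therefore use the chessboard estimate \cite{FrohlichLieb,FILS}. Tile the space-time torus by identical cells, with an even number in each direction. For events in distinct cells, the probability that all of them occur is at most the product of their weights. The weight of an event is the probability that its reflected copies occur in every cell, raised to the inverse of the number of cells.

\subsection{Contour estimate}

Take overlapping windows $W_l$ of length $n$, starting at the sites $ln/2$. The pairs $(l,k)$, with $k$ labeling time, form a square lattice on a torus of size $(2L/n)\times N$. Assign to each vertex the sign of $M_{W_l}(k)$, with the sign $+$ at zero.

Call a vertex \emph{soft} if $|M_{W_l}(k)|\le(1-\epsilon)n$. Call a temporal edge a \emph{jump} if $M_{W_l}>n/2$ at one end and $M_{W_l}<-n/2$ at the other. Two spatial neighbors that are not soft have the same sign, because both agree with the majority of the spins they share. Every edge joining opposite signs thus has a soft endpoint or is a jump.

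Divide the soft vertices into two classes by the parity of $l$, and the jumps into four classes by the parities of $l$ and $k$. Within each class, the defects occupy distinct cells of one tiling. A cell is one window at one time for a soft vertex, and one window at two times for a jump.

We bound the weights using Eq.~\eqref{exp}, together with $\|R\|=1$, $\Tr R^N\ge1$ and the dimension $8^L$ of the Hilbert space. Reflecting a soft vertex forces $F\ge\epsilon L$ at every time, which has probability at most $8^Le^{-\kappa_0\epsilon LN/2}$. Reflecting a jump of a given direction forces $N/2$ passages between $P_+$ and $P_-$, which has probability at most $8^Le^{-\kappa_0\epsilon LN/4}$. The numbers of cells are $LN/n$ and $LN/2n$, respectively. Summing over the two directions of each jump, we conclude that any $d$ given defects of one class occur with probability at most $\xi^d$, where
\begin{equation}
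\xi=4e^{-\kappa_0\epsilon n/2}.
\end{equation}

Suppose that two vertices at the same time have opposite signs. The dual edges separating opposite signs decompose into simple cycles. One of these cycles crosses the segment between the two vertices an odd number of times; let $\ell\ge4$ be its length. If $\ell<2L/n$, the cycle is contractible and encloses one of the two vertices, so it crosses the segment within a distance $\ell$ of that vertex. If $\ell\ge2L/n$, the same distance bound holds trivially. There are thus at most $4\ell\,3^\ell$ candidate cycles of length $\ell$.

Given a cycle, there are $3^\ell$ ways to assign to each of its edges a soft endpoint or a jump. Each assignment involves at least $\ell/4$ distinct defects, and at least $\ell/24$ of them belong to one class. The probability of opposite signs is therefore at most
\begin{equation}
\xi'=\sum_{\ell\ge4}4\ell\,9^\ell\,\xi^{\ell/24}.
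\end{equation}
This tends to zero as $n\to\infty$, uniformly in $L$, $N$ and the two vertices.

Finally, by translation invariance we may average $\langle m_jm_{j'}\rangle$ over $n/2$ consecutive common shifts of $j$ and $j'$. Each of the two resulting intervals lies in some window $W_l$. If neither window is soft and their signs agree, each contains at most $\epsilon n/2$ minority spins. The averaged product is then at least $1-4\epsilon$. Consequently,
\begin{equation}
\langle m_jm_{j'}\rangle\ge1-4\epsilon-2(\xi'+2\xi)\ge1-8\epsilon
\end{equation}
for sufficiently large $n$. We fix such an $n$, large enough also for Eq.~\eqref{bounds}, and then choose $J_0$. Letting $N\to\infty$ proves Eq.~\eqref{neel}.

\end{document}
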